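# Resonant tunneling velocities in multichannel and aperiodic systems: general formula and optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonant tunneling velocity of a periodic structure with one channel is known to be at most $|t|v_g$, where $t$ is the transmission amplitude of the unit cell and $v_g$ is the group velocity. We extend this bound, and the velocity formula behind it, to $N$ coupled channels and to ergodic media without any period. Evanescent waves are included. The velocities in a long sample are expressed through a reflection matrix and group velocities $u_1\ge u_2\ge\dots$, whose inverses add up to $\pi\hbar$ times the density of extended states. A family of inequalities ties the velocities to the transmission eigenvalues $T_1\le\dots\le T_N$ of a cell. In a periodic system the $l$-th lowest velocity is at most $\sqrt{T_{2l-1}}\,u_1$, and neither the constant nor the index can be improved. Up to half of the velocities, but no more, can escape the reduction. An exactly solvable superlattice shows resonant tunneling at the full group velocity through arbitrarily opaque cells.

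## I. Introduction

The competing definitions of the tunneling time [1] agree when a structure transmits perfectly. Pacher, Boxleitner and Gornik [2] used this to assign a velocity to the resonances of a finite periodic system. Their result can be written as

$$v_{\rm res}=\frac{1-|R|^2}{1+|R|^2}\,v_g\le |t|\,v_g .\tag{1}$$

Here $R$ is the amplitude ratio of the backward and forward Bloch waves, $v_g>0$ is the group velocity, and $t$ is the transmission amplitude of one cell.

Pacher [3] later showed that length divided by resonant tunneling time equals the velocity expectation value for any scalar potential. Veenstra *et al.* [4] obtained the same resonant time and studied antireflection coatings. Sprung *et al.* [5] treated the phase time between the resonances. For the related energy velocity in optics, see Ref. [6].

### Beyond one channel and beyond periodicity

In these works the comparison with a group velocity requires a periodic medium with a single pair of Bloch waves. We remove both restrictions. The velocity formula becomes Eq. (18) and the bound becomes Eq. (25). Both reduce exactly to Eq. (1) under the assumptions of Ref. [2]. The obvious guess for the bound, with $|t|$ replaced by the norm of the transmission matrix, turns out to be false.

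For aperiodic media we build on the spectral theory of Kotani [7], Deift and Simon [8], and Kotani and Simon [9]. For scalar lattice models, Avila, Last and Simon [10] proved that the mean square of an extended solution exists and is determined by the density of states. We need the counterpart when propagating and evanescent waves coexist. Ge, Jitomirskaya and You, and Ge and Xu, have extended Kotani's theory to this situation for lattice models with a uniform separation of the two kinds of waves (partial hyperbolicity) [11]. Our derivation does not need that assumption.

Sections II and III introduce the model and the velocity. Section IV derives the velocity formula, and Sec. V the bounds. Section VI constructs superlattices that attain them. The longer steps are proved in the appendices.

## II. Finite multichannel systems

We set $\hbar=2m^*=1$ and consider

$$-\Psi''+V(x)\Psi=E\Psi ,\tag{2}$$

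where $\Psi$ has $N$ components and $V$ is a uniformly bounded, real symmetric matrix. The infinite medium consists of cells of length $d$ that form a stationary ergodic sequence:

$$V_\omega(x+d)=V_{S\omega}(x).\tag{3}$$

Here $S$ is an invertible, ergodic, probability-preserving map of the realizations $\omega$. Periodic, quasiperiodic and random media are all of this form.

The sample is the piece $[y-L,y]$ of the medium. It is placed between two leads with the same constant diagonal potential $V_0$. All lead channels are open, so $K=(E-V_0)^{1/2}$ is positive definite. Electrons enter from the left and leave through the exit plane $y$.

On the $2N$-dimensional space of solutions of Eq. (2) we use the current and the overlap on an interval $I$,

$$J(\Phi,\Psi)=-i(\Phi^\dagger\Psi'-\Phi'^\dagger\Psi),\qquad Q_I(\Phi,\Psi)=\int_I\Phi^\dagger\Psi\,dx .\tag{4}$$

The form $J$ is Hermitian, nondegenerate and independent of $x$. We write $Q_I(\Psi)$ for $Q_I(\Psi,\Psi)$, and we allow matrices of solutions as arguments. Since $V$ is real, $\Psi^*$ is a solution whenever $\Psi$ is, and

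$$J(\Phi^*,\Psi^*)=-J(\Phi,\Psi)^*,\qquad Q_I(\Phi^*,\Psi^*)=Q_I(\Phi,\Psi)^* .\tag{5}$$

Let $X_y$ be the $N\times N$ matrix solution with

$$X_y(y)=(2K)^{-1/2},\qquad X_y'(y)=iK(2K)^{-1/2}.\tag{6}$$

It satisfies

$$J(X_y,X_y)=1,\qquad J(X_y^*,X_y)=0 .\tag{7}$$

Inside the sample, the scattering state with transmitted amplitudes $A\in\mathbb C^N$ is $X_yA$. Its current is $A^\dagger A$.

Expanding $X_y$ in $X_{y'}$ and $X_{y'}^*$ gives the transmission matrix $t$ of a segment $[y',y]$ placed between the leads:

$$t^{-1}=J(X_{y'},X_y).\tag{8}$$

We denote the eigenvalues of $t^\dagger t$ by $T_1\le\dots\le T_N$.

## III. Velocity from tunneling time

The velocity operator is $\hat v=-2i\,d/dx$, and $\operatorname{Re}(\Psi^\dagger\hat v\Psi)=J(\Psi,\Psi)$. The real part of its expectation value in the sample is therefore

$$v^{(L)}(A)=\frac{L\,A^\dagger A}{Q_{[y-L,y]}(X_yA)} .\tag{9}$$

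This expression is defined at every energy.

We call a scattering state resonant if it has no reflected wave. For such a state Eq. (9) is length divided by tunneling time, by the argument of Smith [12]. Differentiating Eq. (2) with respect to energy gives $|\Psi|^2=-i\,\partial_xJ(\Psi,\partial_E\Psi)$. At a plane where $\Psi$ has amplitudes $A$ and no left-moving part, $J(\Psi,\partial_E\Psi)=A^\dagger\partial_EA$. Holding the incident unit vector fixed, we obtain

$$\tau_{\rm phase}\equiv-iA^\dagger\partial_EA=Q_{[y-L,y]}(X_yA)=L/v^{(L)}(A).\tag{10}$$

Thus phase time, dwell time and expectation value give the same velocity at resonance, as they do for one channel [2,3].

With several channels the velocity depends on $A$. We call the stationary values of Eq. (9) the *principal velocities*. They are the eigenvalues of $L\,Q_{[y-L,y]}(X_y,X_y)^{-1}$.

## IV. Expectation value of the velocity in long samples

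### A. Decomposition into propagating and evanescent waves

The solution space splits according to exponential growth rates,

$$D_-\oplus W\oplus D_+ .\tag{11}$$

Solutions in $D_\pm$ decay exponentially as $x\to\pm\infty$ and grow exponentially in the other direction. Solutions in $W$ have growth rate zero in both directions. All three spaces are invariant under complex conjugation. We write $\dim W=2p$ and $\dim D_\pm=N-p$. For a periodic medium this is the Floquet decomposition. In general it holds with probability one by Oseledets' theorem [13].

We call $E$ *regular* if the mean overlap

$$\overline Q(f,g)=\lim_{L\to\infty}\frac{Q_{[0,L]}(f,g)}L=\lim_{L\to\infty}\frac{Q_{[-L,0]}(f,g)}L\tag{12}$$

exists and is finite for all $f,g\in W$. In a periodic medium this holds unless the transfer matrix has a nontrivial Jordan block on the unit circle, as at a band edge. Appendix A shows that in every ergodic medium almost every energy is regular with probability one. From now on $E$ is regular.

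Evaluating the constant $J$ at $x\to\pm\infty$ gives

$$J(D_\pm,\,D_\pm\oplus W)=0 .\tag{13}$$

Hence $J$ is nondegenerate on $W$. Because $V$ is bounded, solutions obey $\int|\Psi'|^2\le{\rm const}\int|\Psi|^2$ on each cell. It follows that $|J(f,g)|^2\le{\rm const}\,\overline Q(f)\overline Q(g)$, so $\overline Q$ is positive definite on $W$.

We can therefore diagonalize $J$ with respect to $\overline Q$. By Eq. (5) the eigenvalues come in pairs $\pm u_\alpha$ with conjugate eigenvectors. Thus $W$ has a basis consisting of $\phi=(\phi_1,\dots,\phi_p)$ and $\phi^*$ with

$$J(\phi,\phi)=1,\qquad \overline Q(\phi,\phi)=U^{-1},\qquad J(\phi^*,\phi)=\overline Q(\phi^*,\phi)=0 ,\tag{14}$$

where $U={\rm diag}(u_1,\dots,u_p)$ and $u_1\ge\dots\ge u_p>0$. We put $u_\alpha=0$ for $\alpha>p$. The $u_\alpha$ are invariant under $S$, so they do not depend on the realization.

In a periodic medium, translation by $d$ preserves both forms. The $\phi_\alpha$ can then be chosen as Bloch waves, and the $u_\alpha$ are their group velocities.

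The $u_\alpha$ keep this role without periodicity. Let $\rho_{\rm ac}(E)$ be the density of extended (absolutely continuous) states per unit length. Appendix C proves that, for almost every energy,

$$\sum_{\alpha=1}^p\frac1{u_\alpha}=\pi\rho_{\rm ac}(E).\tag{15}$$

### B. Determination of the coefficients

A scattering state with a component in $D_+$ grows exponentially from the exit towards the entrance, and its velocity tends to zero. The other states have the form

$$\Psi=\phi c+\phi^*c'+g_-b ,\tag{16}$$

where $g_-$ is a real basis of $D_-$. The condition that no wave arrives from the right is $J(X_y^*,\Psi)=0$. It gives

$$\begin{pmatrix}c'\\ b\end{pmatrix}=-J\big(X_y^*,(\phi^*,g_-)\big)^{-1}J(X_y^*,\phi)\,c .\tag{17}$$

The inverse exists. Otherwise there would be a nonzero state $X_yA$ with $c=0$, whose current would be both $A^\dagger A>0$ and $-c'^\dagger c'\le0$.

The first $p$ rows of Eq. (17) read $c'=Rc$. They define the reflection matrix $R$ of the exit as seen from inside the medium.

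### C. The velocity formula

The state (16) has current $c^\dagger c-c'^\dagger c'$. Its evanescent part does not contribute to the mean density. With Eq. (14), the limit $L\to\infty$ of Eq. (9) is

$$\boxed{\;v=\frac{c^\dagger(1-R^\dagger R)\,c}{c^\dagger\,(U^{-1}+R^\dagger U^{-1}R)\,c}\;}\tag{18}$$

Appendix B shows that the principal velocities converge as well. We denote their limits by $v_1(y)\le\dots\le v_N(y)$. The lowest $N-p$ are zero, and the other $p$ are the stationary values of Eq. (18).

For $N=p=1$, Eqs. (15) and (18) give the equality in Eq. (1) with $v_g=1/(\pi\rho_{\rm ac})$. That formula therefore holds in the extended spectrum of every ergodic potential.

### D. Samples of finite length

The resonance energies move with $L$, so some uniformity in energy is needed to apply Eq. (18) to them. We give two such statements for $p=N$.

First consider $n$ identical cells, and let $q_\alpha$ be the wave numbers of the $2N$ Bloch waves in $(\phi,\phi^*)$. The overlap of two of them over the sample is their overlap in one cell times a geometric sum. If their Bloch factors coincide, the overlap in one cell vanishes by Eq. (14). Otherwise we bound it by the Schwarz inequality. Estimating the norm of the normalized off-diagonal part by its largest row sum gives, for every $A$,

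$$\left|\frac{v(A)}{v^{(nd)}(A)}-1\right|\le\epsilon_n\equiv\max_\alpha{\sum_\beta}'\,\frac{|\sin[n(q_\alpha-q_\beta)d/2]|}{n\,|\sin[(q_\alpha-q_\beta)d/2]|}.\tag{19}$$

The prime omits coinciding Bloch factors. For one channel $\epsilon_n=|\sin nqd|/(n|\sin qd|)$. This vanishes at the resonances $q=j\pi/nd$, so the result of Ref. [2] is recovered exactly at finite $n$.

Second, in an aperiodic medium the limit (18) is unchanged if $E$ is replaced by any sequence $E_L=E+O(1/L)$. In particular it applies to resonances in such a window. The proof is in Appendix D.

## V. Upper bounds for the velocities

All states with nonzero limiting velocity lie in $W\oplus D_-$. Their components in $D_-$ contribute neither to $J$ nor to the mean overlap over the sample. We drop these components when evaluating the two forms.

### A. Bound for a single state

Equation (14) implies $|J(f,g)|^2\le u_1^2\,\overline Q(f)\overline Q(g)$. Take $f=X_{y'}A'$ and $g=X_yA$ with unit vectors $A,A'$. Equation (8) then gives

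$$v(A;y)\,v(A';y')\,|A'^\dagger t^{-1}A|^2\le u_1^2 .\tag{20}$$

In a periodic medium the exit planes $y$ and $y'=y-d$ are equivalent. Choosing $A'=A$, we find

$$v(A)\,|A^\dagger t^{-1}A|\le u_1 .\tag{21}$$

For $N=1$ this is the bound in Eq. (1). For $N>1$ the matrix element can vanish even if the cell is opaque. The transmission eigenvalues nevertheless constrain the principal velocities, as we show next.

### B. Bound for the principal velocities

Fix any two planes $y'<y$, and integers $\mu,\nu\ge0$ and $m\ge1$ with $\mu+\nu+m\le N$. Assume that $v_{\mu+1}(y)$ and $v_{\nu+1}(y')$ are positive. Then $m\le p$.

Discard the $\mu$ slowest principal states at $y$ and the $\nu$ slowest at $y'$. In suitable orthonormal bases this deletes $\mu$ columns and $\nu$ rows of $t^{-1}$. By the interlacing of singular values [14], the $l$-th largest singular value of the remaining matrix is at least $T_{\mu+\nu+l}^{-1/2}$.

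Its $m$ leading pairs of singular vectors define $m$ states $F$ leaving at $y$ and $m$ states $F'$ leaving at $y'$. (In this subsection primes do not denote derivatives.) They satisfy $J(F,F)=J(F',F')=1$ and

$$|\det J(F',F)|^2\ge\prod_{l=1}^m T_{\mu+\nu+l}^{-1}.\tag{22}$$

On the retained states at $y$, the form $\overline Q$ has the eigenvalues $1/v_{\mu+1}(y)\ge\dots\ge1/v_N(y)$, and similarly at $y'$. The interlacing of eigenvalues gives

$$\det\overline Q(F,F)\,\det\overline Q(F',F')\le\prod_{l=1}^m\frac1{v_{\mu+l}(y)\,v_{\nu+l}(y')} .\tag{23}$$

To connect the two estimates we use time reversal. Form the sets of $2m$ solutions $Z=(F,F'^*)$ and $Z'=(F',F^*)$. By Eq. (7) the matrix $J(Z',Z)$ is block diagonal, and by Eq. (5)

$$|\det J(Z',Z)|=|\det J(F',F)|^2 .$$

In a $\overline Q$-orthonormal eigenbasis, $J$ is diagonal with entries $\pm u_\alpha$. A product of $2m$ of these entries has modulus at most $u_1^2\cdots u_m^2$. The Cauchy–Binet formula and the Schwarz inequality therefore give

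$$|\det J(Z',Z)|\le u_1^2\cdots u_m^2\,\big[\det\overline Q(Z,Z)\,\det\overline Q(Z',Z')\big]^{1/2}.$$

This step is closely related to the variational principle for symplectic eigenvalues of Bhatia and Jain [15].

By Fischer's inequality [14], the determinant of a positive semidefinite block matrix is at most the product of the determinants of its diagonal blocks. Applying it to both factors in the bracket yields

$$|\det J(F',F)|^2\le u_1^2\cdots u_m^2\,\det\overline Q(F,F)\,\det\overline Q(F',F').\tag{24}$$

Equations (22)–(24) combine to our main inequality,

$$\boxed{\;\prod_{l=1}^m v_{\mu+l}(y)\,v_{\nu+l}(y')\le\prod_{l=1}^m T_{\mu+\nu+l}\;u_l^2\;},\qquad \mu+\nu+m\le N .\tag{25}$$

It holds trivially if a velocity on the left is zero. The $T_l$ belong to the segment $[y',y]$, whose position and length are arbitrary.

### C. Special cases

In a periodic medium we take the segment to be a unit cell, so that $v_l(y')=v_l(y)$. With $\mu=\nu$,

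$$\prod_{l=1}^m v_{\mu+l}\le\prod_{l=1}^m\sqrt{T_{2\mu+l}}\;u_l .\tag{26}$$

The choices $m=1$ and $m=N$ give

$$v_l\le\sqrt{T_{2l-1}}\;u_1\qquad(2l-1\le N),\tag{27}$$

$$v_1\cdots v_N\le|\det t|\;u_1\cdots u_N .\tag{28}$$

In particular, at least $\lceil N/2\rceil$ principal velocities are at most $\|t\|\,u_1$.

In an aperiodic medium, the velocities at planes a whole number of cells apart have the same distribution. Taking logarithms in Eq. (25) shows that Eqs. (26)–(28) hold for geometric ensemble means. For one channel with $p=1$, writing $\mathbb E$ for the ensemble average,

$$e^{\mathbb E\ln v}\le\frac{e^{\mathbb E\ln|t|}}{\pi\rho_{\rm ac}} .\tag{29}$$

## VI. Superlattice with channel exchange

We take $V_0=0$ and $E=k^2$, and describe layers by their action on $(\Psi,\Psi')$. A uniform layer with local wave number $\kappa$ and thickness $\ell$ acts as $+1$ if $\kappa\ell$ is a multiple of $2\pi$, and as $-1$ if $\kappa\ell=\pi$. A quarter-wave layer, $\kappa\ell=\pi/2$, has the transmission probability $[2k\kappa/(k^2+\kappa^2)]^2$. This can be any number in $(0,1)$.

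### A. Resonant tunneling at the group velocity

Let $N=2$, and build the unit cell from four layers:

1. A quarter-wave layer of transmission $T$ in channel 1, next to a layer of equal thickness in channel 2 that acts as $+1$.
2. A spacer with $V=0$ and $k\ell=\pi/4$ modulo $2\pi$.
3. A layer of thickness $2\pi/k$ with $V=\frac34k^2P$, where $P$ projects onto $(1,-1)/\sqrt2$.
4. A copy of layer 1.

Layer 3 acts as $+1$ on the symmetric and as $-1$ on the antisymmetric combination of the channels. It therefore exchanges the channels without reflection. A wave entering the cell in either channel meets exactly one quarter-wave layer, so $T_1=T_2=T$.

Layers 4 and 1 of neighboring cells together act as ${\rm diag}(-1,1)$. A wave moving purely to the right in one spacer thus does so in the next, with amplitudes

$$(a_1,a_2)\mapsto e^{i\pi/4}(-a_2,a_1).\tag{30}$$

The forward Bloch waves have $a\propto(1,\pm i)$. Together with their conjugates, their Bloch factors are the four fourth roots of $-1$. If $n$ is a multiple of 4, the sample has transfer matrix $\pm1$ and every scattering state is resonant. Moreover $\epsilon_n=0$, so Eq. (18) is exact.

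The probability contained in one period is a real linear combination of $|a_1|^2$, $|a_2|^2$ and $|a_1\pm a_2|^2$. It is the same for both forward Bloch waves, so $u_1=u_2\equiv u$.

The state leaving in channel 2 moves purely to the right in the last spacer. The state leaving in channel 1 has forward and backward currents $1/T$ and $(1-T)/T$ there. The two states occupy different channels of that spacer, so their mean overlap vanishes. Hence

$$v_1=\frac{T}{2-T}\,u,\qquad v_2=u .\tag{31}$$

The second state tunnels resonantly at the full group velocity, although $\|t\|=\sqrt T$ is arbitrarily small. With one channel this is possible only for a transparent cell [2].

### B. Optimality of the bounds

Take $\lfloor N/2\rfloor$ uncoupled copies of this superlattice. For odd $N$, add one channel filled with a high constant barrier. All transmission eigenvalues can then be made arbitrarily small, while the $\lfloor N/2\rfloor$ largest velocities equal $u_1$. The restriction $2l-1\le N$ in Eq. (27) is therefore necessary.

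To reach equality in Eq. (26), take $\mu$ copies and $N-2\mu$ identical uncoupled channels. The cell of each extra channel is a quarter-wave layer with wave number $\kappa_*>k$ and transmission $T_*>T$. The rest of the period is filled with a layer of wave number $\kappa$ that acts as $+1$.

The forward Bloch wave of an extra channel has $\Psi'=i\kappa_*\Psi$ at the cell boundaries. Thus $|R|=(\kappa_*-k)/(\kappa_*+k)$, and its velocity is $\sqrt{T_*}\,u_*$, where $u_*$ is its group velocity.

Now increase $d$ by lengthening the spacers. The admissible values of $\kappa$ become dense, and

$$u\to2k,\qquad u_*\to\frac{4\kappa_*}{1+\kappa_*^2/\kappa^2}.$$

The second limit takes every value in $(0,4\kappa_*)$. For large $d$ we can therefore choose $\kappa$ so that $\sqrt{T_*}\,u_*<u<u_*$. The ordered values are then as follows.

| Quantity | Values (multiplicities) |
|---|---|
| $v_l$, increasing | $uT/(2-T)$ $(\mu)$; $\;\sqrt{T_*}\,u_*$ $(N-2\mu)$; $\;u$ $(\mu)$ |
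| $T_l$, increasing | $T$ $(2\mu)$; $\;T_*$ $(N-2\mu)$ |
| $u_l$, decreasing | $u_*$ $(N-2\mu)$; $\;u$ $(2\mu)$ |

Equation (26) is an equality for every $m\le N-2\mu$. If $n$ is a multiple of 8, this happens at an exact resonance of the finite sample. For $\mu\ge1$ the ratio $T_{2\mu}/T_{2\mu+1}$ can be arbitrarily small. The index $2l-1$ in Eq. (27) therefore cannot be lowered, even at the cost of a constant factor.

## VII. Conclusions

We have extended the velocity formula and the bound of Ref. [2] to coupled channels and to aperiodic media. Equation (18) gives the velocity in a long sample, Eq. (15) relates the group velocities to the density of states, and Eq. (25) bounds the velocities by the transmission eigenvalues of any segment. The periodic bounds (26) are attained. With several channels, an opaque cell must slow down $\lceil N/2\rceil$ of the principal states, but it need not slow down the others.

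We assumed coherent transport, time-reversal symmetry and finitely many channels, all open in the leads. For aperiodic media the results hold for almost every energy and realization, and we have not obtained a rate of convergence. The finite-length statements of Sec. IV D require that no evanescent waves are present.

## Appendix A: Almost every energy is regular

We use the following theorem of Kotani and Simon [9]. For an ergodic, bounded, real symmetric matrix potential, the energies with exactly $2p$ vanishing Lyapunov exponents form, with probability one, an essential support of the absolutely continuous spectrum of multiplicity $2p$. A uniformly random shift in $[0,d)$ makes the medium (3) stationary under all translations, as the theorem requires.

Let $Y(x)$ be the $N\times2N$ fundamental solution normalized at $x=0$. The absolutely continuous part of the spectral kernel has the density $Y(x)C_\omega(E)Y(x')^T$. The matrix $C_\omega$ is real and positive semidefinite. Its rank is the spectral multiplicity, which is $2p$ for almost every $(E,\omega)$.

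Let $M_\omega$ transfer $(\Psi,\Psi')$ from $0$ to $d$. The kernel does not depend on the choice of origin, so

$$C_{S\omega}=M_\omega C_\omega M_\omega^T .\tag{A1}$$

Since $V$ is bounded, the number of states per cell in a bounded energy interval is bounded uniformly in $\omega$. Also, $\int_0^dY^TY\,dx$ is uniformly positive definite on such an interval. Fubini's theorem then gives $\mathbb E\,{\rm tr}\,C<\infty$ for almost every $E$.

Factor $C_\omega=\Gamma_\omega\Gamma_\omega^T$ measurably, with $\Gamma_\omega$ real of size $2N\times2p$. Equation (A1) implies

$$M_\omega\Gamma_\omega=\Gamma_{S\omega}O_\omega\tag{A2}$$

with an orthogonal matrix $O_\omega$. Integrability gives $\|\Gamma_{S^j\omega}\|^2=o(|j|)$. The $2p$ solutions $Y\Gamma_\omega$ thus grow exponentially in neither direction, and they form a basis of $W$.

The last step follows Ref. [10]. Let $H_\omega$ be the overlap matrix of these solutions on $[0,d]$. It is integrable in $\omega$. Their overlap matrix on $[0,nd]$ is

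$$\sum_{j=0}^{n-1}O^{(j)T}H_{S^j\omega}\,O^{(j)},\qquad O^{(j)}=O_{S^{j-1}\omega}\cdots O_\omega .$$

This is a Birkhoff sum of $O^TH_\omega O$ for the map $(\omega,O)\mapsto(S\omega,O_\omega O)$, started at $O=1$. The map preserves the product of the probability measure and Haar measure. By Birkhoff's theorem the forward and backward means exist and agree for almost every $(\omega,O)$. Changing the initial $O$ only conjugates the sum, so the same holds for $O=1$. This proves Eq. (12) for $L=nd$, and monotonicity of the overlap extends it to all $L$.

## Appendix B: Evanescent components

Write $\Psi=f+h_++h_-$ with $f\in W$ and $h_\pm\in D_\pm$. Let $Q$ be the overlap on $[0,L]$ or on $[-L,0]$, and fix $0<\eta<1/2$. As $L\to\infty$, the following statements hold uniformly on each of the three spaces.

* The decaying component has all but a fraction $o(1)$ of its weight within a distance $\eta L$ of the origin, because it is square integrable on the half-line.
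* The growing component has all but a fraction $o(1)$ of its weight within $\eta L$ of the far end. Indeed, by Oseledets' theorem its size in the cell at $x$ is $e^{o(|x|)}\max_je^{\gamma_j|x|}|h_j|$, where $h_j$ are its parts with growth rates $\gamma_j>0$.
* By Eq. (12), $f$ has a fraction $\eta+o(1)$ of its weight in each end region.

By the Schwarz inequality, the normalized overlap of any two components is at most $\sqrt\eta+o(1)$. Since $\eta$ is arbitrary, these overlaps tend to zero uniformly. Hence

$$Q(\Psi)=[1+o(1)]\,[\,Q(f)+Q(h_+)+Q(h_-)\,]\tag{B1}$$

uniformly in $\Psi$.

Now take the sample interval and $\Psi=X_yA$ with $|A|=1$. Then $Q(f)/L\to\overline Q(f)$ and $Q(h_-)/L\to0$ uniformly, while $Q(h_+)/L\ge e^{\gamma L}|h_+|^2$ for some $\gamma>0$ and large $L$.

Restricting to the $p$-dimensional subspace $h_+=0$ bounds the $p$ lowest eigenvalues of $Q/L$ from above. Conversely, any sequence of unit vectors with bounded $Q/L$ accumulates in that subspace, and Eq. (B1) bounds its limit from below by $\overline Q$. By the min–max principle, $p$ eigenvalues converge to those of $\overline Q$ on that subspace and the others diverge. This proves the statement of Sec. IV C.

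## Appendix C: Proof of the sum rule

Let $\Psi$ be a solution at energy $E+i\varepsilon$, $0<\varepsilon\le1$, that is square integrable on $[0,\infty)$ and has $|\Psi(0)|^2+|\Psi'(0)|^2=1$. Such solutions span an $N$-dimensional space. We first identify its limit as $\varepsilon\to0$.

For any solution $\chi$ at energy $E$, Eq. (2) gives

$$\varepsilon\int_0^\infty|\Psi|^2dx=\tfrac12J(\Psi,\Psi)\big|_0\le\tfrac12,\qquad \frac d{dx}J(\chi,\Psi)=-\varepsilon\,\chi^\dagger\Psi .\tag{C1}$$

If $\chi\in D_+$, the Schwarz inequality yields $J(\chi,\Psi)|_0=O(\sqrt\varepsilon)$.

Next let $\chi=\phi_\alpha^*$ and $u=u_\alpha$. Differentiating $e^{-\varepsilon x/u}J(\chi,\Psi)$ and integrating gives

$$J(\chi,\Psi)\big|_0=\varepsilon\int_0^\infty e^{-\varepsilon x/u}\left[\chi^\dagger\Psi+\frac{J(\chi,\Psi)}u\right]dx .\tag{C2}$$

To estimate this, let $\ell$ be a multiple of $d$ and define

$$\delta_\omega(\ell,\varepsilon)=\sup\frac{\left|\int_0^\ell e^{-\varepsilon x/u}\,[\chi^\dagger\Psi+J(\chi,\Psi)/u]\,dx\right|}{\big(\ell\int_0^\ell|\Psi|^2dx\big)^{1/2}} .$$

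The supremum runs over all nonzero solutions $\Psi$ at energy $E+i\varepsilon$, and over all $\chi$ of current $-1$ in the eigenspace of $J$ with eigenvalue $-u$.

At $\varepsilon=0$, Eqs. (13) and (14) give $J(\chi,\Psi)=-u\,\overline Q(\chi,f)$. The integral in the numerator then equals

$$\big[Q_{[0,\ell]}(\chi,f)-\ell\,\overline Q(\chi,f)\big]+Q_{[0,\ell]}(\chi,h_++h_-).$$

By Eq. (12) and Appendix B, $\delta_\omega(\ell,0)\to0$ with probability one as $\ell\to\infty$.

Furthermore, $\delta_\omega$ is continuous in $\varepsilon$. The derivative estimate of Sec. IV A gives

$$\delta_\omega^2\le\frac{\rm const}\ell\int_0^\ell\sum_\beta|\phi_\beta|^2dx .$$

The right side is the running mean of a nonnegative stationary ergodic sequence. Its limit is finite, so the sequence is integrable and the means are uniformly integrable. Therefore

$$\lim_{\ell\to\infty}\,\lim_{\varepsilon\to0}\ \mathbb E\,\delta(\ell,\varepsilon)^2=0 .\tag{C3}$$

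Split the integral (C2) into blocks of length $\ell$. The Schwarz inequality and Eq. (C1) give

$$\sup_\Psi\big|J(\chi,\Psi)|_0\big|^2\le\frac{\varepsilon\ell}2\sum_{j\ge0}e^{-2\varepsilon j\ell/u}\;\delta_{S^{j\ell/d}\omega}(\ell,\varepsilon)^2 .$$

As $\varepsilon\to0$, the average of the right side tends to $(u/4)\,\mathbb E\,\delta(\ell,0)^2$. The left side does not depend on $\ell$, so by Eq. (C3) its average tends to zero.

Along a suitable sequence $\varepsilon\to0$, the square integrable solutions thus become $J$-orthogonal to $\phi^*$ and $D_+$ with probability one. By Eqs. (13) and (14) and a count of dimensions, their space converges to the span of $\Psi_+=(\phi,g_+)$, where $g_+$ is a real basis of $D_+$. The same argument on the left half-line gives $\Psi_-=(\phi^*,g_-)$.

For $x\ge x'$, the Green function is expressed through bases of these two spaces by

$$G(x,x')=i\,\Psi_+(x)\,J(\Psi_-^*,\Psi_+)^{-1}\,\Psi_-(x')^T .$$

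In the limit, $J(\Psi_-^*,\Psi_+)$ is block diagonal with blocks $1$ and $J(g_-,g_+)$. The second block is purely imaginary, and it is invertible because $J$ is nondegenerate. The boundary value $G(E+i0)$ exists for almost every energy, and we conclude that

$$\operatorname{Im}{\rm tr}\,G(x,x;E+i0)=\sum_{\alpha=1}^p|\phi_\alpha(x)|^2 .\tag{C4}$$

The left side is $\pi$ times the local density of absolutely continuous states. Its spatial mean gives Eq. (15).

## Appendix D: Energies within $O(1/L)$ of a regular energy

For one channel, stability on this energy scale was established in Ref. [10]. Let $p=N$, $\Phi=(\phi,\phi^*)$ and $\sigma=J(\Phi,\Phi)={\rm diag}(1,-1)$.

Write the scattering state at energy $E+z/L$, with $z$ real and bounded, as $\Psi=\Phi\,\xi(x)$, where $\xi=\sigma J(\Phi,\Psi)$. In the variable $s=(x-y)/L\in[-1,0]$,

$$\frac{d\xi}{ds}=iz\,\sigma H_L(s)\,\xi,\qquad H_L=\Phi^\dagger\Phi\ge0 .\tag{D1}$$

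By Eq. (12), $\int_s^0(H_L-H)\,ds'\to0$ uniformly in $s$, where $H={\rm diag}(U^{-1},U^{-1})$. Gronwall's inequality bounds $\xi$ and its total variation uniformly in $L$. Integration by parts then gives $\int_s^0(H_L-H)\,\xi\,ds'\to0$ uniformly. A second use of Gronwall's inequality yields

$$\xi(s)=e^{izs\sigma H}\xi(0)+o(1).$$

The exponential is unitary and commutes with $H$. One more integration by parts gives

$$\frac1L\int_{y-L}^y|\Psi|^2dx=\int_{-1}^0\xi^\dagger H_L\,\xi\,ds=\xi(0)^\dagger H\,\xi(0)+o(1).$$

Since $K$ is continuous in energy, $\xi(0)$ tends to the coefficients $(c,Rc)$ at energy $E$. The velocity therefore converges to Eq. (18), uniformly in the unit vector $A$.
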